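# A Short Proof of the Equilibrium Theorem for Stake Pools

Claude

*Autonomous unpublished manuscript*

**Abstract**

Brünjes, Kiayias, Koutsoupias and Stouka designed a reward sharing scheme that has a non-myopic Nash equilibrium with exactly $k$ stake pools of equal size, led by the $k$ players of highest potential profit. Their proof examines the ways in which a player can change margin, pledge and role. We replace this case analysis by one bound on the utility of an arbitrary strategy, which the equilibrium attains for every player. The bound also covers false declarations of cost, so equilibrium and truthfulness are proved together, and it shortens the analysis of the two-stage game as well. Finally, we show that a further truthfulness claim of the original paper, in which all players readjust after a false declaration, holds for pool leaders but fails for pool members.

## 1 Introduction

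A proof-of-stake blockchain needs enough operators to be decentralized, but every operator adds to its running cost. Stake pools offer a compromise: a few stakeholders run the system, the others delegate their stake to them, and the rewards are shared. The design problem is to choose the rewards so that selfish players form a prescribed number of pools.

The scheme of Brünjes, Kiayias, Koutsoupias and Stouka [1], which underlies the rewards of Cardano, solves this problem as follows. Player $i$ has a stake $s_i$ and a cost $c_i$ for running a pool. The leader of a pool commits some of their own stake to it, called the *pledge*. Out of the pool's reward the leader takes the declared cost and a chosen fraction of what remains, called the *margin*. The rest is divided in proportion to stake.

**Definition 1** (The reward function of [1])**.** Fix a target number of pools $k$, a total reward $R>0$ and a parameter $\alpha\ge 0$, and let $\beta=1/k$. A pool with stake $\sigma$ and pledge $\lambda\le\beta$ receives

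$$r(\sigma,\lambda)=\frac{R}{1+\alpha}\left[\sigma'+\alpha\lambda\,\frac{\sigma'-\lambda(1-\sigma'/\beta)}{\beta}\right],\qquad \sigma'=\min\{\sigma,\beta\}. \tag{1}$$

In particular, $r(\beta,\lambda)=\frac{R}{1+\alpha}(\beta+\alpha\lambda)$ is nondecreasing in $\lambda$.

**Our Results.** We give a short, self-contained proof of the main theorem of [1].

**Theorem 1** (Informal statement, [1, Theorem 1])**.** *The game induced by this scheme has a Nash equilibrium in which*

- *there are exactly $k$ pools, each with stake $1/k$,*
- *their leaders are the $k$ players of largest potential profit $P_i=r(\beta,s_i)-c_i$, and*
- *no player can gain by declaring a false cost.*

The idea is to regard a leader as someone who keeps the whole profit of the pool and rents stake from its members. At the equilibrium the rent is $P_{k+1}/\beta$ per unit of stake. A deviating player cannot lend stake for more than this, because nobody offers more. Nor can they borrow it for less, because $k$ other players offer that much. These two facts bound the utility of every deviation.

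*Comparison with the original proof.* The proof of [1, Theorem 4] treats five kinds of deviation for players who either lead or delegate. It then sketches six further cases and subcases for players who may do both. False costs are discussed separately, in [1, Section 6]. In our proof the margin and the declared cost enter only through the rent. We therefore never ask which parameters the player changed, in which direction, or whether the player was a leader before deviating. The whole proof is in Section 3. Sections 4 and 5 are supplements and are not needed for it.

*The two-stage game.* The same bound gives the results of [1] on the "inner-outer" game, again without enumerating deviations (Section 4).

*Incentive compatibility.* We prove the third item of Theorem 1 as a property of the equilibrium: no player gains from a false cost, even combined with any other change of strategy. Section 6 of [1] also asserts that truth-telling is dominant when all players move to the perfect equilibrium of the declared costs. That assertion is false as stated. In Section 5 we give a counterexample and determine exactly which lies are profitable in that setting.

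**Related work.** The model, the equilibrium and the formula for its utilities are from [1], and we know of no proof of Theorem 1 other than the case analysis given there. Our bound on the income from delegation is the content of Lemmas 1 and 2 of [1], which we reprove by a one-line identity. The simplification comes from the bound on a player's income from their own pool.

Ovezik and Kiayias [5] study the dynamics of the scheme by agent-based modeling. Kiayias, Koutsoupias, Marmolejo-Cossio and Stouka [4] point out that in the equilibrium of [1] the return of the delegators is set by the best player left without a pool. They go on to study a different game, without strategic margins, in which the operator of a feasible pool keeps its reward minus a uniform payment per delegated unit. That is the closest precedent for our accounting. A price set by the best loser goes back to Vickrey [6], and [1] already mentions the VCG mechanism as an option. The counterexample in Section 5 is an instance of a known effect in auctions, where a bidder who receives part of the price has a reason to overbid [3, 2].

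## 2 Formal Treatment of the Stake Pools Game

We keep the standing assumptions of [1]. There are $n>k$ players, with costs $c_i>0$ and stakes $0<s_i\le\beta$ that sum to $1$. They are numbered so that $P_1>\dots>P_n$, and

$$p:=P_{k+1}>0.$$

We write $x^+=\max\{x,0\}$ and $[n]=\{1,\dots,n\}$.

**Definition 2** (Strategies and pools)**.** Player $i$ chooses a margin $m_i\in[0,1]$, a pledge $\lambda_i\in[0,s_i]$, a declared cost $\hat c_i\ge0$, and an amount $a_{i,j}\ge 0$ to place in each pool $\pi_j$, $j\in[n]$. The constraints are $\sum_j a_{i,j}\le s_i$ and $a_{i,i}\in\{0,\lambda_i\}$. Pool $\pi_j$ is *active* if $a_{j,j}>0$, and its stake is then $\sigma_j=\sum_i a_{i,j}$.

The game of [1, Section 3] is obtained by requiring $\hat c_i=c_i$. Allowing other declarations only adds deviations.

**Definition 3** (Desirability and ranking)**.** The *desirability* of an active pool $\pi_j$ is

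$$D_j=(1-m_j)\big(r(\beta,\lambda_j)-\hat c_j\big)^+ .$$

For an inactive pool the same formula is used with $s_j$ in place of $\lambda_j$, as in [1, Definition 10]. All $n$ pools are ranked by decreasing desirability, with ties going to the higher potential profit. We call the first $k$ the *top* pools.

Note that $D_j$ depends only on the strategy of player $j$.

**Definition 4** (Non-myopic utility)**.** An inactive pool gives utility $0$ to everyone. For an active pool $\pi_j$, define the *rent* per unit of stake at size $\sigma$ by

$$\delta_j(\sigma)=(1-m_j)\big(r(\sigma,\lambda_j)-\hat c_j\big)^+/\sigma .$$

If $\pi_j$ is a top pool, every player evaluates it at size $\sigma=\max\{\beta,\sigma_j\}$. Otherwise its leader uses $\sigma=\lambda_j$, and a player $i\ne j$ uses $\sigma=\lambda_j+a_{i,j}$. With these sizes, the utilities from $\pi_j$ are

$$u_{i,j}=a_{i,j}\,\delta_j(\sigma)\qquad (i\neq j), \tag{2}$$

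$$u_{j,j}=r(\sigma,\lambda_j)-c_j-(\sigma-\lambda_j)\,\delta_j(\sigma). \tag{3}$$

The utility of player $i$ is $u_i=\sum_j u_{i,j}$.

For true costs this is [1, Definition 8]. Indeed, let $g=r(\sigma,\lambda_j)-c_j$. Then (3) equals $g$ if $g<0$, and otherwise it equals $g-(1-m_j)(1-\lambda_j/\sigma)g=\big(m_j+(1-m_j)\lambda_j/\sigma\big)g$. For a false cost, (3) says that the members are paid according to the declaration while the leader bears the true cost.

## 3 Perfect Strategies

**Definition 5** (Perfect strategies, [1, Definition 9])**.** A joint strategy is *perfect* if

- every player declares the true cost and sets $\lambda_j=s_j$,
- $m_j=1-p/P_j$ for $j\le k$, and $m_j=0$ for $j>k$, and
- each of $\pi_1,\dots,\pi_k$ is active and has stake $\beta$.

Perfect strategies exist, because the room $\sum_{j\le k}(\beta-s_j)$ left by the leaders equals the stake $\sum_{i>k}s_i$ of the other players.

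**Proposition 1.** *In a perfect strategy, $D_j\le p$ for all $j$, with equality for $j\le k+1$, and*

$$u_i=p\,\frac{s_i}{\beta}+(P_i-p)^+\qquad\text{for every player } i. \tag{4}$$

*Proof.* The margins give $D_j=p$ for $j\le k$ and $D_j=P_j^+$ for $j>k$. By the tie rule the top pools are $\pi_1,\dots,\pi_k$. They hold all the stake and pay rent $p/\beta$. So a player $i>k$ gets $ps_i/\beta$, and a player $i\le k$ gets $P_i-(\beta-s_i)p/\beta$. □

A perfect strategy satisfies the first two items of Theorem 1 by definition. It remains to prove the following.

**Theorem 2.** *No player can gain by deviating from a perfect strategy, even if the deviation includes a false declaration of cost.*

We use two lemmas, neither of which depends on how the top pools are selected. The first says that a pool is most profitable, per unit of stake, at size $\beta$.

**Lemma 1.** *Let $0<\lambda\le\beta$, $\sigma\ge\lambda$, $c\ge0$ and $t=\min\{\sigma/\beta,1\}$. Then*

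$$r(\sigma,\lambda)-c\le t\,\big(r(\beta,\lambda)-c\big).$$

*Consequently, every active pool satisfies $\delta_j(\sigma)\le D_j/\beta$.*

*Proof.* By (1),

$$r(\sigma,\lambda)=t\,r(\beta,\lambda)-\frac{R\alpha\lambda^2}{(1+\alpha)\beta}(1-t)\le t\,r(\beta,\lambda),$$

and $c\ge tc$. For the consequence, take positive parts and use $t/\sigma\le1/\beta$. □

The second bounds the utility of a player who can neither lend above a given price nor borrow below it.

**Lemma 2.** *Consider any joint strategy, a player $i$ and a number $d\ge0$ such that*

*(a) $D_j\le d$ for all $j\ne i$, and*

*(b) $D_i\ge d$ if $\pi_i$ is an active top pool.*

*Then $u_i\le d\,s_i/\beta+(P_i-d)^+$.*

*Proof.* Let $x=a_{i,i}/\beta\in[0,1]$. By Lemma 1 and (a), delegation earns player $i$ at most $d\,(s_i/\beta-x)$. It therefore suffices to show that $u_{i,i}\le dx+(P_i-d)^+$. This is clear if $\pi_i$ is inactive, so let it be active. Note that $r(\beta,\lambda_i)-c_i\le P_i$.

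If $\pi_i$ is a top pool, it is evaluated at a size $\sigma\ge\beta$, where its reward is $r(\beta,\lambda_i)$ and its rent is $D_i/\sigma$. By (3) and (b),

$$u_{i,i}\le P_i-(1-\lambda_i/\sigma)D_i\le P_i-(1-x)d=dx+(P_i-d). \tag{5}$$

Otherwise it is evaluated at size $\lambda_i$, and Lemma 1 gives

$$u_{i,i}=r(\lambda_i,\lambda_i)-c_i\le xP_i=dx+x(P_i-d). \tag{6}$$

Both right-hand sides are at most $dx+(P_i-d)^+$. □

*Proof.* (of Theorem 2) Let player $i$ deviate in any way. The desirabilities of the other pools do not change. By Proposition 1 they are all at most $p$, and at least $k$ of them equal $p$, so $\pi_i$ can be a top pool only if $D_i\ge p$. Lemma 2 with $d=p$ now bounds the new utility of player $i$ by the old utility (4). □

This completes the proof of Theorem 1.

## 4 A Two-Stage Game Analysis

Section 5 of [1] considers a variant with true costs and two stages. In the *outer* game the players choose margins and pledges. In the resulting *inner* game they choose allocations. Utilities are those of Definition 4, but an inactive pool now has desirability $0$. Ties are broken arbitrarily, which we take to mean by any priority order that is fixed within each inner game.

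The parameters are those of [1, Appendix A.5]. Choose

$$0<\epsilon<\min\{P_k-p,\;p-P_{k+2}^+\},\qquad s_{k+1}/\beta<\theta<1,$$

where $P_{k+2}^+=0$ if $n=k+1$, and let $d=p+(1-\theta)\epsilon$. The *prescribed* outer strategy has $\lambda_j=s_j$ for all $j$, and

$$m_j=1-d/P_j\ \ (j\le k),\qquad m_{k+1}=\theta\epsilon/p,\qquad m_j=0\ \ (j>k+1).$$

**Theorem 3** ([1, Theorems 8 and 9])**.** *Let $U_i=d\,s_i/\beta+(P_i-d)^+$.*

*(I) Under the prescribed outer strategy, an allocation is an inner equilibrium if and only if each of $\pi_1,\dots,\pi_k$ is active and has stake $\beta$. Player $i$ then gets $U_i$.*

*(II) If player $i$ alone changes margin or pledge, then $u_i\le U_i+\epsilon$ in every equilibrium of the new inner game.*

In the terminology of [1], the prescribed strategy is thus an $\epsilon$-non-myopic Nash equilibrium of the outer game. The proof applies Lemma 2 at the price $d$. The main additional step is to show that the competing pools are really opened. See Appendix A.

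## 5 Costs and Incentive Compatibility

Theorem 2 holds the strategies of the other players fixed. In [1, Section 6] the players first declare their costs and then all play a perfect strategy for the declared costs. In that setting a lie can move the margins of the other players.

Fix the declarations of everyone except player $i$, and compare the true declaration of $i$ with a false one. We assume that in both cases the declared potential profits satisfy the standing assumptions, so that perfect strategies are defined. Let $p$ and $\hat p$ be the $(k+1)$-st largest declared potential profit under the truth and under the lie, respectively.

**Proposition 2.** *The lie is profitable if and only if $\hat p>p$ and player $i$ leads a pool under neither declaration. In particular, a leader never gains by lying, and nobody gains by lying in order to become a leader.*

*Proof.* Let $x=s_i/\beta$, and let $q$ be the $k$-th largest declared potential profit among the other players. Each of $p$ and $\hat p$ is at most $q$, and equals $q$ if the corresponding declaration makes $i$ a leader. By (3), player $i$ gets $L=P_i-(1-x)q$ as a leader, whatever cost was declared. As a member, $i$ gets $xp$ under the truth and $x\hat p$ under the lie.

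If the truth makes $i$ a leader, then $P_i>q$, so $L>xq\ge x\hat p$ and no lie helps. Otherwise $P_i\le p\le q$, so $L\le xp$ and becoming a leader does not help. In the remaining case the lie changes the utility from $xp$ to $x\hat p$. □

**A profitable lie.** Take $k=2$, $R=1$, $\alpha=0$ and three players of stake $1/3$ with costs $0.1$, $0.2$ and $0.4$. Their potential profits are $0.4$, $0.3$ and $0.1$, and player 3 gets $1/15$. By declaring cost $0.3$, player 3 remains a member, raises the price to $\hat p=0.2$ and gets $2/15$. The dominant-strategy assertion of [1, Section 6], which explicitly includes the player of rank $k+1$, is therefore false.

## 6 Conclusions and Future Directions

Perfect strategies are stable because they set one price for stake and no single player can trade at a better one. The proof uses only three properties of the reward function: it is constant in $\sigma$ beyond $\beta$, it satisfies $r(\sigma,\lambda)\le(\sigma/\beta)\,r(\beta,\lambda)$ for $\sigma\le\beta$, and $r(\beta,\lambda)$ is nondecreasing in $\lambda$. Theorem 2 therefore holds for every reward function with these properties. It would be interesting to know whether following the price over time can explain the fast convergence seen in the experiments of [1].

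## Appendix

## A Proof of Theorem 3

The choice of parameters gives $p<d<P_k$. An active pool whose leader uses the prescribed margin and pledge has

$$D_j=d\ \ (j\le k),\qquad D_{k+1}=d-\epsilon>0,\qquad D_j=P_j^+<d-\epsilon\ \ (j>k+1). \tag{7}$$

Lemmas 1 and 2 remain valid, since they use neither the ranking rule nor the formula for the desirability of inactive pools.

**Lemma 3.** *Consider an inner game and a set $T\subseteq[k+1]$ of $k$ players who use the prescribed margins and pledges. Suppose that each pool of $T$, when active, is strictly more desirable than any pool outside $T$ can be. Then all pools of $T$ are active in every equilibrium.*

*Proof.* All desirabilities are at most $d$, and a pool of $T$ is a top pool whenever it is active. Suppose that $\pi_j$, with $j\in T$, is inactive in an equilibrium. Then $u_j\le ds_j/\beta$ by Lemma 1.

Let $w_j$ be the stake that other players have placed in $\pi_j$, and let $y=s_j/\max\{\beta,s_j+w_j\}$. By activating the pool, player $j$ would get $P_j-(1-y)D_j$. This exceeds $dy$, by $P_j-d>0$ if $j\le k$ and by $\epsilon(\theta-y)>0$ if $j=k+1$. Since we are at an equilibrium, $dy<u_j\le ds_j/\beta$. Hence

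$$u_j>0\qquad\text{and}\qquad s_j+w_j>\beta. \tag{8}$$

As $u_j>0$, some pool has positive desirability, so the first-ranked pool $\pi_h$ is active and has $D_h>0$. A player other than $h$ who places stake $a$ in $\pi_h$ earns $D_h\,a/\max\{\beta,a+b\}$ from it, where $b\ge\lambda_h>0$ is the rest of its stake. This is strictly increasing in $a$, and delegations do not affect the ranking. So no player other than $h$ leaves stake in an inactive pool.

It follows that $a_{h,j}=w_j$, which is positive by (8). An active leader in $T$ has no stake to delegate, so $h\notin T$. Since $\pi_h$ is ranked first, all pools of $T$ must be inactive. The argument above then gives $s_j+a_{h,j}>\beta$ for every $j\in T$. Summing over $T$ yields $s_h+\sum_{j\in T}s_j>1$, a contradiction. □

*Proof of (I).* Suppose that each of $\pi_1,\dots,\pi_k$ is active with stake $\beta$. These pools hold all the stake and pay rent $d/\beta$, so $u_i=U_i$ as in Proposition 1. After any deviation by player $i$, condition (a) of Lemma 2 holds by (7). So does condition (b): an active $\pi_i$ has $D_i=d$ if $i\le k$, and is not a top pool if $i>k$. The allocation is therefore an equilibrium.

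Conversely, consider an equilibrium. By Lemma 3 with $T=[k]$, the first $k$ pools are active. They are the top pools, and each contains the whole stake of its leader. Let $i>k$. The other players own only $1-s_i$, so the top pools have room for $s_i$ below the cap, and player $i$ can earn $ds_i/\beta$.

A unit of this player's stake earns exactly $d/\beta$ in a top pool of stake at most $\beta$. It earns strictly less anywhere else:

- in a larger top pool, by (2);
- in another player's active pool outside the top, by Lemma 1 and (7);
- in $\pi_i$, by (6) and $P_i<d$;
- in an inactive pool or unallocated, where it earns nothing.

So every player $i>k$ has all their stake in top pools of stake at most $\beta$. A larger top pool would have to contain stake of such a player, so there is none. The total stake $1$ thus lies in $k$ pools of stake at most $\beta$, and each of them has stake exactly $\beta$. □

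*Proof of (II).* Consider an equilibrium of the inner game after player $i$ has changed margin or pledge. Condition (a) of Lemma 2 holds by (7).

Suppose that $\pi_i$ is active and $D_i<d-\epsilon$. By (7), Lemma 3 applies to the set $T$ of the first $k$ players other than $i$. Their pools are then active and more desirable than $\pi_i$, so $\pi_i$ is not a top pool. Hence condition (b) holds with $d-\epsilon$ in place of $d$.

The proof of Lemma 2 uses (b) only in (5), where this change adds at most $(1-x)\epsilon\le\epsilon$ to the bound. Therefore $u_i\le U_i+\epsilon$. □
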